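\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Fb}{\overline{\mathsf{F}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\nd}{\mathbb{A}^{\bullet}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\key}{\mathit{key}}
\newcommand{\head}{\mathit{head}}
\newcommand{\nada}{\varnothing}
\newcommand{\sse}{\subseteq}
\renewcommand{\phi}{\varphi}

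\title{Coalgebra Automata: An Elementary Proof of the Simulation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupke and Venema proved that if a set functor $\F$ preserves weak pullbacks,
then alternating parity $\F$-automata can be simulated by nondeterministic
ones. We give a short, self-contained proof. It appeals neither to the
history-free determinacy of parity games nor to the determinization of
$\omega$-automata: the only combinatorial result it imports is K\"onig's Lemma.

The simulating automaton is built in one stage, and its states are in essence
lists of sets. Starting from $n$ states and index $k$ we obtain
$2^{\Oh(nk\log(nk))}$ states and index at most $6nk$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Automata on infinite objects come in two main forms. Alternating
automata are close to logical formulas, while nondeterministic ones are suited
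to taking projections and to building models. Much of the theory depends on
being able to pass from the first form to the second. Such \emph{simulation
theorems} were proved for trees by Muller \& Schupp~\cite{MS95} and for
transition systems by Janin \& Walukiewicz~\cite{JW95}. Kupke \&
Venema~\cite{KV08} showed that the type of structure hardly matters, by proving
a simulation theorem for the coalgebra automata of~\cite{Ven06}. Their result,
in the following form, is the subject of this paper.

\begin{maintheorem}\label{t:main}
Suppose that the set functor $\F$ preserves weak pullbacks. From an alternating
parity $\F$-automaton $\bbA$ with $n$ states and index $k$ one can construct an
equivalent nondeterministic parity $\F$-automaton $\nd$ with
$2^{\Oh(nk\log(nk))}$ states and index at most $6nk$. In particular, the two
kinds of automata recognize the same classes of pointed $\F$-coalgebras.
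\end{maintheorem}

This includes both Theorem~1 of~\cite{KV08} and its quantitative version, where
the bounds are $2^{\Oh(n^2+nk\log(nk))}$ and $\Oh(nk)$. As in that paper, the
construction is explicit and uniform in $\F$, and no further assumption is made
on the functor or on the coalgebras.

The proof in~\cite{KV08} rests on two substantial theorems. First, the
history-free determinacy of parity games~\cite{EJ91,Mos91} is used to bring
winning strategies into a normal form. This leads to a nondeterministic
automaton whose states are binary relations, but whose acceptance condition is
not a parity condition. Second, a word automaton for the complement of that
condition is converted to a B\"uchi automaton, determinized by the method of
Safra and Piterman~\cite{Saf88,Pit07}, and complemented. A wreath product then
combines the two automata. Later coalgebraic simulation
theorems~\cite{ESV17,EV19} follow the same two-stage plan.

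Here one elementary statement, Proposition~\ref{p:key}, does the work of both
theorems. Whenever several matches of the acceptance game reach the same state,
we keep one of them, chosen by a lexicographic rule. The proposition says that
the data used by this rule detect traces violating the parity condition, and
that if there is such a trace at all, then there is one among the matches we
kept. Its proof takes about a page and a half. Normal forms for strategies, the
intermediate automata and the product all disappear. The ideas involved have a
long history, which we describe in Remark~\ref{r:credit}.

After the definitions in Section~\ref{s:prel}, we construct $\nd$ in
Section~\ref{s:sim} and derive its equivalence to $\bbA$ from
Proposition~\ref{p:key}. That proposition is proved in Section~\ref{s:traces}.
In Section~\ref{s:main} we count the states of $\nd$, which completes the proof
of Theorem~\ref{t:main}, and Section~\ref{s:concl} has some closing comments.

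\section{Preliminaries}\label{s:prel}

\noindent We recall the notions that occur in Theorem~\ref{t:main}; they are
those of \textsc{Kupke \& Venema}~\cite{KV08}.

\begin{convention}
We write $\Gr(g)$ for the graph of a function $g$, and $\pr_1,\pr_2$ for the two
projections of a binary relation. Relations are composed from left to right,
notation: $Z;Z'$. The image of a set $B$ under a relation $R$ is $R[B]$. Places
in a list are numbered from~$1$.
\end{convention}

\subsection{Coalgebras and relation lifting}

\begin{definition}
Let $\F$ be a set functor. An \emph{$\F$-coalgebra} $\bbS=\langle
S,\sigma\rangle$ consists of a set $S$ and a map $\sigma:S\to\F S$. Together
with an element of $S$ it forms a \emph{pointed} coalgebra. The \emph{lifting}
of a relation $Z\sse X\times Y$ is
\[
\Fb Z:=\{((\F\pr_1)(w),(\F\pr_2)(w))\mid w\in\F Z\}\ \sse\ \F X\times\F Y.
\]
\end{definition}

From now on $\F$ preserves weak pullbacks. We use this as follows. Let $u:X\to
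V$ and $v:Y\to V$ be maps, and let $P=\{(x,y)\mid u(x)=v(y)\}$. If $(\F
u)(\alpha)=(\F v)(\beta)$, then some $w\in\F P$ satisfies $(\F\pr_1)(w)=\alpha$
and $(\F\pr_2)(w)=\beta$.

\begin{lemma}\label{l:lift}
Let $g:X\to X'$ and $\alpha\in\F X$.
\begin{enumerate}[\upshape(1)]
\item $(\alpha,(\F g)(\alpha))\in\Fb\Gr(g)$.
\item If $(\alpha,\beta)\in\Fb Z$, and $(g(x),y)\in Z'$ for all $(x,y)\in Z$,
then $((\F g)(\alpha),\beta)\in\Fb Z'$.
\item If $(\alpha,\beta)\in\Fb Z$ and $(\beta,\gamma)\in\Fb Z'$, then
$(\alpha,\gamma)\in\Fb(Z;Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a witness is $(\F h)(\alpha)$, where $h:X\to\Gr(g)$ sends $x$ to
$(x,g(x))$. For (2), apply $\F h$ to a witness in $\F Z$, where $h:Z\to Z'$
sends $(x,y)$ to $(g(x),y)$. For (3), the two given witnesses both project to
$\beta$, so they have a common preimage in $\F P$, where $P$ is the set of pairs
$((x,y),(y,z))\in Z\times Z'$. Apply $\F h$ to it, where $h:P\to Z;Z'$ sends
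such a pair to $(x,z)$.
\end{proof}

\subsection{Coalgebra automata and acceptance}

\begin{definition}
An \emph{(alternating) parity $\F$-automaton} is a structure $\bbA=\langle
A,a_I,\Delta,\Omega\rangle$, where $A$ is a finite set of states, $a_I\in A$,
$\Delta:A\to\power\power\F A$, and $\Omega:A\to\omega$ assigns
\emph{priorities}. Its \emph{index} is $|\Omega[A]|$. It is
\emph{nondeterministic} if every $\Delta(a)$ consists of singletons. An infinite
sequence of states is \emph{good} if the greatest priority occurring infinitely
often in it is even, and \emph{bad} otherwise.
\end{definition}

\begin{definition}
The \emph{acceptance game} $\G(\bbA,\bbS)$ is played by $\exists$ and $\forall$.
A round starts at a position $(s,a)\in S\times A$ and has four moves:
\begin{enumerate}[(a)]
\item $\exists$ chooses $\Phi\in\Delta(a)$;
\item $\forall$ chooses $\phi\in\Phi$;
\item $\exists$ chooses $Z\sse S\times A$ with $(\sigma(s),\phi)\in\Fb Z$;
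\item $\forall$ chooses an element of $Z$, at which the next round starts.
\end{enumerate}
A player who cannot move loses. An infinite match with rounds starting at
$(s_0,a_0),(s_1,a_1),\dots$ is won by $\exists$ iff $a_0a_1\ldots$ is good. The
automaton \emph{accepts} $(\bbS,s_0)$ if $\exists$ has a winning strategy from
$(s_0,a_I)$. Two automata are \emph{equivalent} if they accept the same pointed
coalgebras.
\end{definition}

Strategies may depend on the whole history of a match. For a nondeterministic
automaton, moves (a) and (b) amount to a choice of $\phi$ by $\exists$, so we
present its transition function as a map $A\to\power\F A$.

\section{Removing alternation}\label{s:sim}

\noindent Fix a parity $\F$-automaton $\bbA=\langle A,a_I,\Delta,\Omega\rangle$
with $n$ states and index $k$. Fix also a linear order on $A$, to break ties,
and put $N:=3nk$. The construction combines three ideas.

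\begin{description}
\item[parents] As in the subset construction, $\nd$ follows a set of active
states. In addition, every new active state selects one predecessor as its
parent. This lets $\exists$ remember a single match of $\G(\bbA,\bbS)$ for each
active state.
\item[marks] A visit to an odd priority $p$ creates a mark. The mark is handed
down from parent to child until a priority above $p$ is met. Parents are
selected by comparing the marks they hold.
\item[cleaning] The marks are kept in a list, oldest first, from which empty and
repeated marks are deleted. The first mark that is empty or has a later copy
determines the priority.
\end{description}

\begin{remark}\label{r:credit}
Marks correspond to the nodes of Safra's trees~\cite{Saf88}, and reading a
priority from their order by age is due to Piterman~\cite{Pit07}. Their levels,
and the way we compare them, are adapted from the annotated tableaux of
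Jungteerapanich~\cite{Jun09} and Stirling~\cite{Sti14}. Direct determinizations
of parity word automata can be found in~\cite{SV14,DKMV23,KlV25}. Deleting a
repeated mark is a form of the contraction of unary paths used by Muller \&
Schupp~\cite{MS95}; see~\cite{LP19} for its relation to Safra's method. For
B\"uchi automata it is known that a lexicographic pruning of the runs preserves
acceptance~\cite{KW08,FKVW15,BC18}.

Closest in spirit are~\cite{MS95}, where determinization is a by-product of
simulation, and the work of Jutla~\cite{Jut97}, who extracted history-free
strategies from Safra's determinization of Streett automata. So the insight that
one construction can serve both purposes is not ours. Our contribution is the
short argument: a flat list with a single cleaning rule, its analysis in
Section~\ref{s:traces}, and the direct use of parents in the coalgebraic
acceptance game.
\end{remark}

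\subsection{Marks and records}

\begin{definition}
A \emph{mark} is a pair $(p,X)$ of an odd number $p$, its \emph{level}, and a
set $X\sse A$. We say that the mark \emph{contains} the elements of $X$, and
that it is \emph{empty} if $X=\nada$. A \emph{record} is a triple $q=(B,L,d)$,
where $B\sse A$ is the set of \emph{active} states,
$L=(p_1,X_1)\ldots(p_m,X_m)$ is a list of marks, and the integer $d$ is the
\emph{priority} of $q$.

The \emph{rank} of the $j$-th mark is $(p_j,-j)$. Ranks are ordered
lexicographically, so a higher level wins, and within a level the earlier mark
wins. The \emph{key} of a state $a$ is
\[
\key_q(a):=\{(p_j,-j)\mid a\in X_j\}.
\]
For distinct finite sets of ranks we put $K<K'$ if the greatest rank belonging
to just one of them belongs to $K'$. This is a linear order that extends
inclusion.
\end{definition}

\begin{definition}\label{d:delta}
Let $q=(B,L,d)$ be a record and let $R\sse A\times A$. Put $B':=R[B]$. The
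\emph{parent} $\pi(b)$ of $b\in B'$ is the state with the greatest key among
those $a\in B$ with $(a,b)\in R$, ties being broken by the order on $A$. The
record $\delta(q,R)=(B',L',d')$ is obtained as follows.
\begin{enumerate}[(1)]
\item \emph{Update.} Replace each mark $(p,X)$ of $L$ by
$(p,\{b\in B'\mid \pi(b)\in X,\ \Omega(b)\le p\})$.
\item \emph{Append.} Add at the end the marks $(\Omega(b),\{b\})$, for the
states $b\in B'$ of odd priority taken in order, and then the empty mark
$(1,\nada)$. Call the resulting list the \emph{draft}.
\item \emph{Clean.} Delete from the draft all empty marks, and all but the first
copy of every other mark. The result is $L'$.
\end{enumerate}
The \emph{critical place} is the least $i$ such that the $i$-th mark of the
draft is empty or has a later copy. (It exists because of the final mark.) Put
$d':=2(N-i)+2$ if this mark is empty, and $d':=2(N-i)+1$ otherwise.

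Let $Q$ be the set of records reachable by $\delta$ from
$q_I:=(\{a_I\},\epsilon,1)$, where $\epsilon$ is the empty list.
\end{definition}

We check in Lemma~\ref{l:size} that $Q$ is finite and that its priorities lie
between $1$ and $2N$.

\subsection{Traces and lineages}

\begin{definition}
Let $R_0R_1\ldots$ be an infinite sequence of binary relations on $A$. Its
\emph{run} is the sequence of records given by $q_0=q_I$ and
$q_{t+1}=\delta(q_t,R_t)$. Like a sequence of states, it is good or bad
according to its priorities. Write $B_t$ for the active set of $q_t$, and
$\pi_t:B_{t+1}\to B_t$ for the parent map of step $t$.

A \emph{trace} is a sequence $a_0a_1\ldots$ with $a_t\in B_t$ and
$(a_t,a_{t+1})\in R_t$ for all $t$. It is a \emph{lineage} if moreover
$a_t=\pi_t(a_{t+1})$ for all $t$.
\end{definition}

\begin{proposition}\label{p:key}
Let $R_0R_1\ldots$ be an infinite sequence of binary relations on $A$.
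\begin{enumerate}[\upshape(1)]
\item If its run is bad, then it has a bad lineage.
\item If it has a bad trace, then its run is bad.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{s:traces}.

\begin{example}
Let $A=\{x,y\}$ with $a_I=x$, $\Omega(x)=0$ and $\Omega(y)=1$, and let every
$R_t$ be $\{(x,x),(x,y),(y,x)\}$. If $x$ always selected itself as parent, the
only lineage would be the good trace $xxx\ldots$, although bad traces exist. Our
rule produces instead the following lists for $q_1,\dots,q_5$ (all levels are
$1$):
\[
\{y\}\qquad \{x\}\{y\}\qquad \{x,y\}\{y\}\qquad \{x,y\}\{x\}\{y\}\qquad
\{x,y\}\{y\}.
\]
In the step from $q_4$ to $q_5$, and in every second step after it, the first
mark of the draft has a later copy. So the run is bad, and indeed $xyxy\ldots$
is a bad lineage.
\end{example}

\subsection{The definition of $\nd$}

\begin{definition}\label{d:nd}
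For $q\in Q$ and a state $a$ that is active in $q$, put
\[
E_{q,a}:=\{(\delta(q,R),b)\mid R\sse A\times A,\ (a,b)\in R\}\ \sse\ Q\times A.
\]
The nondeterministic automaton $\nd:=\langle
Q,q_I,\Delta^\bullet,\Omega^\bullet\rangle$ is given, for $q=(B,L,d)$, by
$\Omega^\bullet(q):=d$ and
\[
\Delta^\bullet(q):=\{\psi\in\F Q\mid \forall a\in B\ \exists\Phi\in\Delta(a)\
\forall\phi\in\Phi:\ (\psi,\phi)\in\Fb E_{q,a}\}.
\]
\end{definition}

\subsection{Proof of equivalence}

\begin{proposition}\label{p:equiv}
The automata $\bbA$ and $\nd$ are equivalent.
\end{proposition}

\begin{proof}
Take a pointed coalgebra $(\bbS,s_0)$. Let $\G$ be the game $\G(\bbA,\bbS)$
started at $(s_0,a_I)$, and let $\G^\bullet$ be $\G(\nd,\bbS)$ started at
$(s_0,q_I)$. We show that $\exists$ has a winning strategy in $\G$ iff she has
one in $\G^\bullet$.

\medskip\noindent\fbox{$\Rightarrow$}
Let $f$ be any winning strategy for $\exists$ in $\G$. When a match of
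$\G^\bullet$ has reached $(s_t,q_t)$, she will have in mind, for each $a$ in the
active set $B_t$ of $q_t$, a partial match $\mu_t(a)$ of $\G$ that follows $f$
and ends in $(s_t,a)$. Initially $\mu_0(a_I)$ is just the position $(s_0,a_I)$.

For $a\in B_t$, let $\Phi_a\in\Delta(a)$ be the move that $f$ prescribes after
$\mu_t(a)$, and let $Z_{a,\phi}$ be its reply if $\forall$ then chooses
$\phi\in\Phi_a$. For $s\in S$ define
\[
R(s):=\{(a,b)\mid a\in B_t,\ (s,b)\in Z_{a,\phi}\text{ for some }
\phi\in\Phi_a\},
\qquad g(s):=\delta(q_t,R(s)).
\]
In $\G^\bullet$ she plays $\psi:=(\F g)(\sigma(s_t))$, followed by $\Gr(g)$. We
have $(\sigma(s_t),\phi)\in\Fb Z_{a,\phi}$, and $(s,b)\in Z_{a,\phi}$ implies
$(g(s),b)\in E_{q_t,a}$. So Lemma~\ref{l:lift}(2) gives $(\psi,\phi)\in\Fb
E_{q_t,a}$ for all $a\in B_t$ and $\phi\in\Phi_a$. Hence the first move is
legal. The second is legal by Lemma~\ref{l:lift}(1).

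Suppose that $\forall$ answers with $(s_{t+1},q_{t+1})\in\Gr(g)$. Then
$q_{t+1}=\delta(q_t,R_t)$ for $R_t:=R(s_{t+1})$. For each $b\in B_{t+1}$ we have
$(\pi_t(b),b)\in R_t$. By the definition of $R_t$, the match $\mu_t(\pi_t(b))$
can therefore be extended by one round that follows $f$ and leads to
$(s_{t+1},b)$. She takes such an extension as $\mu_{t+1}(b)$.

Thus $\exists$ can always move. Suppose that the match is infinite, and let
$a_0a_1\ldots$ be a lineage of $R_0R_1\ldots$\,. Each $\mu_{t+1}(a_{t+1})$
extends $\mu_t(a_t)$, so their union is an infinite match that follows $f$ and
has state sequence $a_0a_1\ldots$\,. Hence every lineage is good. By
Proposition~\ref{p:key}(1) the run $q_0q_1\ldots$ is good, and $\exists$ wins.

\medskip\noindent\fbox{$\Leftarrow$}
Now let $f$ be a winning strategy for $\exists$ in $\G^\bullet$. When a match of
$\G$ has reached $(s_t,a_t)$, she will have in mind a partial match of
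$\G^\bullet$ that follows $f$ and ends in a position $(s_t,q_t)$ with $a_t$
active in $q_t$. This holds at the start.

Let $\psi\in\Delta^\bullet(q_t)$ and $Y\sse S\times Q$ be the next moves
prescribed by $f$, so that $(\sigma(s_t),\psi)\in\Fb Y$. In $\G$ she plays some
$\Phi\in\Delta(a_t)$ such that $(\psi,\phi)\in\Fb E_{q_t,a_t}$ for all
$\phi\in\Phi$. She answers any $\phi\in\Phi$ with $Y;E_{q_t,a_t}$, which is
legal by Lemma~\ref{l:lift}(3). If $\forall$ picks $(s_{t+1},a_{t+1})$ from this
relation, then there are $q_{t+1}$ and $R_t$ such that
\[
(s_{t+1},q_{t+1})\in Y,\qquad q_{t+1}=\delta(q_t,R_t),\qquad
(a_t,a_{t+1})\in R_t.
\]
So $a_{t+1}$ is active in $q_{t+1}$, and she continues the match of $\G^\bullet$
with $(s_{t+1},q_{t+1})$.

Again she can always move. If the match is infinite, then $q_0q_1\ldots$ is the
run of $R_0R_1\ldots$, and it is good because $f$ is winning. By
Proposition~\ref{p:key}(2) the trace $a_0a_1\ldots$ is good, and $\exists$ wins.
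\end{proof}

\section{Bad traces}\label{s:traces}

\noindent In this section we prove Proposition~\ref{p:key}. Fix $R_0R_1\ldots$
with its run $q_0q_1\ldots$, and let $D_t$ be the draft in the step from $q_t$
to $q_{t+1}$. The drafts have bounded length (Lemma~\ref{l:size}), so there is a
least place $i$ that is critical infinitely often. Choose $T\ge1$ such that no
place before $i$ is critical in any step $t\ge T-1$. By the definition of the
priorities,
\begin{equation}\label{e:run}
\text{the run is bad iff the $i$-th mark of $D_t$ is nonempty for all large $t$.}
\end{equation}

For $t\ge T-1$, each of the first $i-1$ marks of $D_t$ is nonempty and occurs
only once in $D_t$. So these marks survive cleaning, and for $t\ge T$ the record
$q_t$ has at least $i-1$ marks. Consequently every step $t\ge T$ has the
following two properties.
\begin{enumerate}[(A)]
\item The first $i-1$ marks of $D_t$ keep their places in $q_{t+1}$, and all
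appended marks stand at places $\ge i$ of $D_t$.
\item A nonempty mark at a place $j\ge i$ of $D_t$ occurs in $q_{t+1}$ at a
place $j'$ with $i\le j'\le j$. If the $i$-th mark of $D_t$ is empty, then
$j'<j$.
\end{enumerate}
For (B), note that the first copy of the mark stands at one of the places
$i,\dots,j$. It survives cleaning, stays behind the first $i-1$ marks, and
advances by one place for each deletion in front of it.

\begin{proof}[Proof of Proposition~\ref{p:key}(1)]
Suppose that the run is bad. By \eqref{e:run} and (B), the $i$-th mark
eventually keeps its place. So after increasing $T$ we may assume that for all
$t\ge T$ the $i$-th mark of $q_t$ is $(p,X_t)$, where $p$ is a fixed odd number
and
\[
\nada\neq X_{t+1}=\{b\in B_{t+1}\mid\pi_t(b)\in X_t,\ \Omega(b)\le p\}.
\]
The parent maps turn the pairs $(t,a)$ with $a\in B_t$ into a finitely branching
tree, whose infinite branches are the lineages. Apply K\"onig's Lemma to the
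nodes $(t,a)$ with $t\ge T$ and $a\in X_t$, together with their ancestors. This
gives a lineage $a_0a_1\ldots$ with $a_t\in X_t$ for all $t\ge T$. In particular
$\Omega(a_t)\le p$ for $t>T$. It remains to show that $\Omega(a_t)=p$ infinitely
often.

Follow each entry of the list through its updates, from the step in which it is
appended until the step, if any, in which it is deleted. If it is appended in
step $u$ as $(\Omega(b),\{b\})$, call the node $(u+1,b)$ its \emph{origin}.
Different entries have different origins. By the update rule and induction, if
an entry of $D_t$ contains a state $a$, then its origin is $(t+1,a)$ or an
ancestor of that node.

In infinitely many steps $t\ge T$ the place $i$ is critical. In each of these a
later entry of $D_t$ equals $(p,X_{t+1})$ and is deleted. This entry has level
$p$ and contains $a_{t+1}$, so its origin is a node of priority $p$ on our
lineage. No entry is deleted twice, so these origins are all different. Hence
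the lineage is bad.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}(2)]
Let $a_0a_1\ldots$ be a bad trace, and let the odd number $p$ be the greatest
priority occurring infinitely often in it. Increase $T$ so that $\Omega(a_t)\le
p$ for all $t\ge T$.

Call a rank $(r,-j)$ \emph{old} if $j<i$, and \emph{young} otherwise. Given a
finite set $K$ of ranks, obtain $\head(K)$ by discarding the ranks of level
below $p$, and also all ranks below the greatest young one, if there is one.
This operation is monotone:
\begin{equation}\label{e:mono}
K\le K'\quad\text{implies}\quad\head(K)\le\head(K').
\end{equation}
Indeed, let $x\in K'\setminus K$ be the greatest rank on which $K$ and $K'$
differ. The two heads agree above $x$. If $x\in\head(K')$, then
$\head(K)<\head(K')$. If not, then $x$ has level below $p$ or lies below a young
rank common to $K$ and $K'$. In that case neither head contains a rank $\le x$,
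so the heads are equal.

Put $H_t:=\head(\key_{q_t}(a_t))$. We show that $H_t\le H_{t+1}$ for $t\ge T$.
Let
\[
G_t:=\head(\key_{q_t}(\pi_t(a_{t+1}))).
\]
Since $a_t$ was a candidate for the parent of $a_{t+1}$, we have $H_t\le G_t$ by
\eqref{e:mono}. Every $(r,-j)\in G_t$ satisfies $r\ge p\ge\Omega(a_{t+1})$, so
by the update rule the $j$-th mark of $D_t$ contains $a_{t+1}$. Obtain $G'_t$
from $G_t$ by replacing its young rank $(r,-j)$, if it has one, by $(r,-j')$,
with $j'$ as in (B). Then $G_t\le G'_t$, and by (A) and (B) we have
$G'_t\sse\key_{q_{t+1}}(a_{t+1})$. Moreover $\head(G'_t)=G'_t$: since $j'\ge i$,
the old ranks of $G_t$, which lie above $(r,-j)$, also lie above $(r,-j')$.
Using \eqref{e:mono} once more we find
\[
H_t\ \le\ G_t\ \le\ G'_t\ \le\ H_{t+1}.
\]

Only finitely many ranks occur in the run. So there is a set $H$ such that
$H_t=G_t=G'_t=H$ for all large $t$. This set contains a young rank. To see this,
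take a large $t$ with $\Omega(a_{t+1})=p$. The mark $(p,\{a_{t+1}\})$ is
appended in step $t$, so by (A) and (B) the key of $a_{t+1}$ in $q_{t+1}$
contains a young rank of level $p$. The greatest young rank of this key then
belongs to $H_{t+1}=H$.

It follows that for all large $t$ the set $G_t$ has a young rank $(r,-j)$, and
$G'_t=G_t$ means that $j'=j$. By (B), the $i$-th mark of $D_t$ is then nonempty.
So by \eqref{e:run} the run is bad.
\end{proof}

\section{The main theorem}\label{s:main}

\noindent It remains to count the records. The argument uses only
Definition~\ref{d:delta}.

\begin{lemma}\label{l:size}
Every draft formed from a record in $Q$ has length at most $N$, all priorities
in $Q$ lie in $\{1,\dots,2N\}$, and
\[
|Q|\ \le\ 2^n\cdot 2N\cdot(n!)^k\cdot(kn^2+1)^{2nk}.
\]
\end{lemma}

\begin{proof}
In a record of $Q$ the marks are nonempty and distinct, and their levels belong
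to $\Omega[A]$. Furthermore, the sets of any one level form a \emph{laminar}
family: any two are nested or disjoint. This follows by induction, since
laminarity is preserved by taking preimages under $\pi$, by intersecting with a
fixed set, by adding singletons and by deleting sets.

Add $A$ and all singletons to a laminar family of nonempty subsets of $A$.
Ordered by inclusion, the result is a tree with $n$ leaves in which every inner
node has at least two children. So the family has at most $2n-1$ members, and
they are all intervals when $A$ is ordered by a depth-first traversal of the
tree.

Hence a record has at most $(2n-1)k$ marks, and a draft has at most
$(2n-1)k+n+1\le N$. This gives the bounds on the priorities. Finally, a record
is determined by its active set, its priority, one linear order of $A$ for each
level, and a list of at most $2nk$ triples, each consisting of a level and the
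two endpoints of an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:size}, the structure $\nd$ of Definition~\ref{d:nd} is a
nondeterministic parity $\F$-automaton with $2^{\Oh(nk\log(nk))}$ states and
index at most $2N=6nk$. By Proposition~\ref{p:equiv} it is equivalent to $\bbA$.
\end{proof}

\section{Conclusions \& Questions}\label{s:concl}

\noindent In the usual proof, history-free determinacy ensures that \emph{every}
trace comes from a match that follows the winning strategy.
Proposition~\ref{p:key}(1) shows that it is enough to know this for lineages,
and for those it can be arranged with any strategy.

The determinization theorem, which we did not assume, comes out as a
consequence. Given a nondeterministic parity word automaton, raise its
priorities by one and regard each letter as its transition relation. The
accepting runs are then the bad traces. Since lineages are traces,
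Proposition~\ref{p:key} shows that $Q$ and $\delta$, with all priorities raised
by one, form an equivalent deterministic parity automaton.

The functor entered the proof only through Lemma~\ref{l:lift}. The theorem
therefore remains true if acceptance is defined by any other relation lifting
with the three properties listed there. The parity condition, on the other hand,
was used in an essential way when we ordered the marks by level. We leave it as
a question whether there is an equally short argument, with a singly exponential
bound, for alternating automata with a Rabin condition.

\end{document}
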